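# Cubical nerves of graphs, via Quillen's Theorem A

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Carranza and Kapulkin that the cubical nerve of a graph is a Kan complex, is an anodyne extension of the 1-nerve, and has the A-groups of the graph as its homotopy groups. The main step is the comparison of nerves built from cubes of different side lengths. We deduce it from Quillen's Theorem A and the contractibility of grid graphs.

## Introduction

Discrete homotopy theory [BKLW01, BBdLL06] studies a graph by mapping subdivided cubes into it. The resulting analogues of homotopy groups are the A-groups $A_n(G,v)$. Babson, Barcelo, de Longueville, and Laubenbacher conjectured that these are the homotopy groups of a space assembled from the hypercubes in $G$.

Carranza and Kapulkin [CK24] proved the conjecture by letting the side length of the cubes vary. The $n$-cubes of their cubical set $\mathrm N_mG$ are the maps to $G$ from the $n$-dimensional grid of side length $m$. Collapsing the first or the last edge of a path gives inclusions

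$$
\mathrm N_1G\xrightarrow{\,l^*\,}\mathrm N_2G\xrightarrow{\,r^*\,}\mathrm N_3G\xrightarrow{\,l^*\,}\cdots, \tag{$*$}
$$

whose union is the *nerve* $\mathrm NG$. We give a new proof of their main theorem.

**Theorem** (Carranza–Kapulkin; cf. Theorem 4.1). *Let $G$ be a graph.*

1. *$\mathrm NG$ is a Kan complex.*
2. *The maps in $(*)$ and the inclusion $\mathrm N_1G\to \mathrm NG$ are anodyne, hence weak equivalences.*
3. *$A_n(G,v)\cong\pi_n(\mathrm NG,v)$, naturally in $(G,v)$.*

The difficulty lies in part (2). The original argument builds $\mathrm N_{m+1}G$ from $\mathrm N_mG$ by filling open boxes. It needs two families of auxiliary cubes, an analysis of their faces, and a doubly indexed filtration [CK24, Prop. 4.8–Thm. 4.12]. Eldridge, Ivanov, Xu, Yau, and Zhang [EIXYZ26] found a gap in that argument and corrected it while extending the theorem to directed graphs. Kishimoto and Tong [KT26] reach the topological description of the A-groups through a theory of quasisymmetric cubical sets and their fibrant replacements.

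We instead compare all the $\mathrm N_mG$ with one object that does not depend on $m$. Let $\mathsf{Grid}/G$ be the category of grids of all sizes mapping to $G$, with *all* graph maps over $G$ as morphisms. It receives a functor from the category of elements of $\mathrm N_mG$:

$$
\square/\mathrm N_mG\longrightarrow \mathsf{Grid}/G .
$$

The comma category over an object $C\to G$ is $\square/\mathrm N_mC$, which is contractible because the grid $C$ is. By Theorem A the functor is a homotopy equivalence, and part (2) follows by two-out-of-three. We never filter the nerve or determine which of its cubes are degenerate.

The proof uses no result of [CK24]. It relies on three general facts, none of which concerns graphs: Theorem A, the comparison of a cubical set with its category of elements, and Cisinski's description of anodyne maps. The last also belongs to the background of [CK24]. Here it upgrades "weak equivalence" to "anodyne", so we do not exhibit an explicit sequence of box fillings.

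The method is Grothendieck's method of aspherical functors [Mal05, §§1.1–1.2]. It is related to the independence of function complexes from the choice of resolution [DK80]. Its closest use in this subject that we know is in [KT26, §2.3], where Theorem A compares geometric realizations with and without connections. Our contribution is to apply it to the category of grids. For parts (1) and (3) we keep the ideas of [CK24]. In particular, our box filler is a simplified form of their Construction 4.2.

**Organization of the paper.** Sections 1 and 2 collect what we need about graphs and cubical sets, and Section 3 defines the nerves. Section 4 proves the theorem. Section 5 derives the conjecture and a second topological model for the A-groups.

## 1. Discrete homotopy theory

### Graphs and grids

A *graph* is a set with a reflexive symmetric relation $\sim$, and a *graph map* is a function preserving $\sim$. Let $I_\infty$ be the graph on $\mathbb Z$ with $s\sim t$ when $|s-t|\le1$. An *interval* is an induced subgraph $[a,b]\subset I_\infty$ with $a<b$. We put $I_m=[0,m]$ for $m\ge1$ and write $I_0$ for the one-vertex graph.

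If $J$ is an interval or $I_\infty$, then $J^n$ denotes its $n$-th box power. Thus two distinct $n$-tuples are adjacent when they differ in exactly one coordinate, and there by $1$. In particular $J^0=I_0$. A *grid* is a graph $I_k^n$ with $k\ge1$ and $n\ge0$. Grids and all graph maps between them form a small category $\mathsf{Grid}$.

Graph maps $f,g\colon G\to H$ are *adjacent* if $f(w)\sim g(w)$ for every vertex $w$. They are *homotopic* if they are joined by a finite chain of adjacent maps.

**Lemma 1.1.** *The identity of a grid is homotopic to a constant map.*

*Proof.* Let $\delta_i\colon I_k^n\to I_k^n$ be the graph map replacing the coordinate $w_i$ by $\max(w_i-1,0)$. Every graph map $f$ into $I_k^n$ is adjacent to $\delta_if$. Starting from the identity and applying each $\delta_i$ a total of $k$ times, we reach a constant map. ∎

### A-groups

An *$n$-sphere* in a pointed graph $(G,v)$ is a graph map $I_\infty^n\to G$ equal to $v$ outside a finite set. The set $A_n(G,v)$ consists of the $n$-spheres modulo the equivalence relation generated by adjacency of spheres.

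For $n\ge1$, the group law is concatenation in any one coordinate. We use the last, and call it $t$. A sphere is adjacent to its translate by one step. Hence any two classes have representatives $f$ and $g$ with $f=v$ for $t\ge0$ and $g=v$ for $t\le0$. Their product is the class of the sphere $f\cdot g$ that equals $f$ for $t\le0$ and $g$ for $t\ge0$.

## 2. Cubical sets and their homotopy theory

### Cubical sets

The box category $\square$ has objects $[1]^n=\{0<1\}^n$ for $n\ge0$. Its morphisms are the composites of the following functions:

- *faces* $\partial_{i,\varepsilon}$, which insert $\varepsilon\in\{0,1\}$ in position $i$;
- *degeneracies*, which delete a coordinate;
- *connections*, which replace two consecutive coordinates by their maximum or by their minimum.

The object $[1]^0$ is terminal. If $\alpha$ is a morphism of $\square$, then so is $\alpha\times\mathrm{id}_{[1]}$, since this holds for the generators.

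A *cubical set* is a presheaf on $\square$. We write $\square^n$ for the presheaf represented by $[1]^n$, and $\partial\square^n$ for the union of its $2n$ faces. Omitting the $(i,\varepsilon)$-face gives the *open box* $\sqcap^n_{i,\varepsilon}$. A cubical set $X$ is a *Kan complex* if every map $\sqcap^n_{i,\varepsilon}\to X$ extends to $\square^n$.

### Anodyne maps

Let $\mathbb I$ be the real unit interval. *Geometric realization* is the colimit-preserving functor with $|\square^n|=\mathbb I^n$, where the generators act by the formulas above. A cubical map is a *weak equivalence* if its realization is a weak homotopy equivalence. The *anodyne* maps form the smallest class containing the open box inclusions and closed under pushouts, transfinite composites, and retracts.

**Theorem 2.1** (Cisinski). *The anodyne maps are exactly the monomorphisms that are weak equivalences.*

This describes the acyclic cofibrations of the standard model structure on cubical sets [Cis14, Thm. 1.7]. For the box category with both connections see [DKLS24, Thm. 1.34], and see [DKLS24, §6] for the comparison with spaces.

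### Homotopy groups

Let $(X,x)$ be a pointed Kan complex. Following [CK23], an element of $\pi_n(X,x)$ is represented by an $n$-cube whose faces are all constant at $x$. Two such cubes are identified if they are the $(n+1,0)$- and $(n+1,1)$-faces of an $(n+1)$-cube whose other faces are constant at $x$. For $n\ge1$, we have $[f][g]=[h]$ whenever there is an $(n+1)$-cube $\eta$ with

$$
\eta\partial_{n,0}=f,\qquad \eta\partial_{n+1,1}=g,\qquad \eta\partial_{n+1,0}=h, \tag{$**$}
$$

and all other faces constant at $x$.

### Categories of elements

We write $B\mathcal A$ for the classifying space of a small category $\mathcal A$. For a functor $F\colon\mathcal A\to\mathcal C$ and an object $z$ of $\mathcal C$, let $F/z$ be the comma category of pairs $(a,\,Fa\to z)$.

**Theorem 2.2** ([Qui73, §1]).

1. *A natural transformation $F\Rightarrow F'$ induces a homotopy $BF\simeq BF'$. In particular, a category with a terminal object has contractible classifying space.*
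2. (Theorem A.) *If $B(F/z)$ is contractible for every $z$, then $BF$ is a homotopy equivalence.*

The *category of elements* $\square/X$ has the cubes of $X$ as objects. A morphism from a $p$-cube $x$ to a $q$-cube $y$ is a morphism $\alpha\colon[1]^p\to[1]^q$ of $\square$ with $y\alpha=x$. The next fact is standard (see, for example, [KT26, §2.3]). We recall a proof for completeness.

**Proposition 2.3.** *There is a natural zigzag of weak homotopy equivalences between $B(\square/X)$ and $|X|$. Hence a cubical map $f$ is a weak equivalence whenever $B(\square/f)$ is a homotopy equivalence.*

*Proof.* The space $|X|$ is the colimit of the diagram on $\square/X$ that sends an $n$-cube to $\mathbb I^n$. Let $LX$ be its homotopy colimit, that is, the realization of the simplicial space

$$
[k]\longmapsto\coprod_{[1]^{n_0}\to\cdots\to[1]^{n_k}}\mathbb I^{n_0}\times X_{n_k}.
$$

There are natural maps $B(\square/X)\leftarrow LX\to|X|$. The left one is a weak homotopy equivalence because each $\mathbb I^n$ is contractible.

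The right one is a weak homotopy equivalence for $X=\square^n$, since then $\square/X$ has a terminal object and both spaces are contractible. The formula shows that $L$, like $|-|$, preserves colimits and takes monomorphisms to cofibrations. The $n$-skeleton of a cubical set is obtained from its $(n-1)$-skeleton by attaching copies of $\square^n$ along the $(n-1)$-dimensional cubical set $\partial\square^n$ [DKLS24, §1]. Induction and the gluing lemma therefore give the claim for finite-dimensional $X$. Passing to the union of the skeleta gives it in general. ∎

## 3. Cubical nerves of a graph

Let $J=[a,b]$ be an interval. With $a,b$ in place of $0,1$, the formulas for faces, degeneracies, and connections define graph maps between the powers of $J$. The monotone surjections $J\to[1]$, applied coordinatewise, commute with these formulas and jointly separate vertices. So a composite of generators depends only on the morphism $\alpha\colon[1]^p\to[1]^q$ that it represents, and we may denote it by $\alpha_J\colon J^p\to J^q$.

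**Definition 3.1.** The cubical set $\mathrm N_JG$ has the graph maps $x\colon J^n\to G$ as its $n$-cubes, with $x\alpha=x\circ\alpha_J$. The *$m$-nerve* of $G$ is $\mathrm N_mG=\mathrm N_{I_m}G$.

A monotone surjection $\varphi\colon K\to J$ of intervals is a graph map preserving endpoints, maxima, and minima. Its coordinatewise powers $\varphi^n\colon K^n\to J^n$ are therefore surjective and satisfy $\varphi^q\alpha_K=\alpha_J\varphi^p$. Precomposition with them is a monomorphism

$$
\varphi^*\colon \mathrm N_JG\to \mathrm N_KG .
$$

This applies in particular to the maps $l,r\colon I_{m+1}\to I_m$ given by $l(t)=\max(t-1,0)$ and $r(t)=\min(t,m)$.

Let $c_J\colon I_\infty\to J$ send an integer to the nearest point of $J$. A graph map $f\colon I_\infty^n\to G$ is *stable* if $f=f\circ c_J^n$ for some interval $J$.

**Definition 3.2.** The *nerve* $\mathrm NG$ has the stable maps $I_\infty^n\to G$ as its $n$-cubes. The $(i,0)$- and $(i,1)$-faces of a cube are its eventual values as the $i$-th coordinate tends to $-\infty$ and $+\infty$, respectively. Degeneracies and connections act by precomposition with the usual formulas.

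The assignment $x\mapsto x\circ c_J^n$ identifies $\mathrm N_JG$ with a cubical subset of $\mathrm NG$. For $J\subseteq K$, the inclusion $\mathrm N_JG\subseteq \mathrm N_KG$ is $(c_J|_K)^*$. The chain

$$
[0,1]\subset[-1,1]\subset[-1,2]\subset[-2,2]\subset\cdots
$$

thus exhibits $\mathrm NG$ as the colimit of $(*)$.

## 4. Main result

### Statement

**Theorem 4.1.** *Let $G$ be a graph.*

1. *The cubical set $\mathrm NG$ is a Kan complex.*
2. *For every $m\ge1$, the maps $l^*,r^*\colon \mathrm N_mG\to \mathrm N_{m+1}G$ and the inclusion $\mathrm N_mG\to \mathrm NG$ are anodyne, and hence weak equivalences.*
3. *For every vertex $v$ and $n\ge0$, there is a bijection $A_n(G,v)\cong\pi_n(\mathrm NG,v)$, natural in $(G,v)$. It is a group isomorphism for $n\ge1$.*

Parts (1) and (3) each come down to one formula. The proof of part (2) is independent of them.

### Proof of part (1)

Consider a map $\sqcap^n_{i,\varepsilon}\to \mathrm NG$. Choose $J=[-M,M]$, with $M\ge1$, such that its $2n-1$ faces lie in $\mathrm N_JG$. Let $P\subset J^n$ be the subgraph induced on the union of the corresponding faces of $J^n$.

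The given cubes agree on overlaps, so they define a function $u\colon P\to G$. This is a graph map, because every edge of $P$ lies in one of these faces. Indeed, an edge in direction $k$ has an endpoint whose $k$-th coordinate is not $\pm M$, and any face containing that endpoint contains the edge.

Write a vertex of $I_\infty^n$ as $(y,t)$, where $t$ is the $i$-th coordinate and $y$ lists the others. Write $c$ for $c_J$ and its powers, and put $d(y)=\sum_j|y_j-cy_j|$. Define

$$
\Phi(y,t)=
\begin{cases}
\big(cy,\ \min(ct,\ d(y)-M)\big)&\text{if }\varepsilon=1,\\
\big(cy,\ \max(ct,\ M-d(y))\big)&\text{if }\varepsilon=0.
\end{cases}
$$

We check three properties for $\varepsilon=1$. Reflecting the $i$-th coordinate gives the case $\varepsilon=0$.

- *$\Phi$ takes values in $P$.* Its second entry lies between $-M$ and $ct$, hence in $J$. If $d(y)=0$, that entry is $-M$. If $d(y)>0$, some $cy_j$ equals $\pm M$.
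- *$\Phi$ is a graph map.* A step in $y_j$ within $J$ changes $cy_j$ by $1$ and fixes $d(y)$. Any other step in $y_j$ fixes $cy$ and changes $d(y)$ by $1$. A step in $t$ changes only $ct$, by at most $1$. In each case at most one coordinate of $\Phi$ changes, and by at most $1$.
- *$\Phi(y,t)=(cy,ct)$ if $t=-3M$ or some $y_j=\pm3M$.* In the first case $ct=-M$, and in the second $d(y)\ge2M$. Either way $ct\le d(y)-M$.

Let $K=[-3M,3M]$. By the first two properties, the restriction of $u\Phi$ to $K^n$ is an $n$-cube of $\mathrm N_KG\subseteq \mathrm NG$. By the third, it fills the open box. ∎

### Proof of part (2)

Write $\mathcal E_mG=\square/\mathrm N_mG$. Its objects are the graph maps $I_m^n\to G$, and it is functorial in $G$ by postcomposition.

**Lemma 4.2.** *For every grid $C$ and every $m\ge1$, the space $B\mathcal E_mC$ is contractible.*

*Proof.* Let $f_0,f_1\colon C\to C$ be adjacent. For $x\colon I_m^n\to C$, define $Tx\colon I_m^{n+1}\to C$ by

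$$
Tx(w,t)=\begin{cases}f_0x(w)&\text{if }t=0,\\ f_1x(w)&\text{if }t>0.\end{cases}
$$

This is a graph map by adjacency. Setting $T\alpha=\alpha\times\mathrm{id}_{[1]}$ makes $T$ an endofunctor of $\mathcal E_mC$. The faces $\partial_{n+1,0}$ and $\partial_{n+1,1}$ are morphisms $f_0x\to Tx\leftarrow f_1x$, natural in $x$. Hence $B\mathcal E_mf_0\simeq BT\simeq B\mathcal E_mf_1$.

By Lemma 1.1, the identity of $B\mathcal E_mC$ is therefore homotopic to a map factoring through $B\mathcal E_mI_0=B\square$. This space is contractible, since $\square$ has a terminal object. ∎

Let $\mathsf{Grid}/G$ be the category whose objects are the graph maps $C\to G$ with $C$ a grid, and whose morphisms are the graph maps over $G$. Define

$$
F_m\colon\mathcal E_mG\to\mathsf{Grid}/G,\qquad F_mx=x,\quad F_m\alpha=\alpha_{I_m}.
$$

**Proposition 4.3.** *For every $m\ge1$, the map $BF_m$ is a homotopy equivalence.*

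*Proof.* Fix an object $z\colon C\to G$ of $\mathsf{Grid}/G$. An object of $F_m/z$ is a pair of graph maps $x\colon I_m^n\to G$ and $e\colon I_m^n\to C$ with $x=ze$. It thus amounts to an arbitrary graph map $e$. A morphism from $e$ to $e'$ is a morphism $\alpha$ of $\square$ with $e'\alpha_{I_m}=e$. So $F_m/z\cong\mathcal E_mC$, and Theorem A applies by Lemma 4.2. ∎

*Proof of Theorem 4.1(2).* Let $\varphi$ be $l$ or $r$. For a cube $x\colon I_m^n\to G$, the graph map $\varphi^n\colon I_{m+1}^n\to I_m^n$ is a morphism $x\varphi^n\to x$ of $\mathsf{Grid}/G$. Since the powers of $\varphi$ commute with cubical operators, these morphisms form a natural transformation

$$
F_{m+1}\circ(\square/\varphi^*)\Longrightarrow F_m .
$$

Hence $BF_{m+1}\circ B(\square/\varphi^*)\simeq BF_m$, and Proposition 4.3 shows that $B(\square/\varphi^*)$ is a homotopy equivalence. The monomorphism $\varphi^*$ is then a weak equivalence by Proposition 2.3, and anodyne by Theorem 2.1. The inclusion $\mathrm N_mG\to \mathrm NG$ is a countable composite of such maps, so it is anodyne as well. ∎

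### Proof of part (3)

A stable map has all its faces constant at $v$ exactly when it equals $v$ outside a finite set. So $\pi_n(\mathrm NG,v)$ and $A_n(G,v)$ have the same representatives, namely the $n$-spheres.

The equivalence relations also agree. Given an $(n+1)$-cube identifying two spheres, its slices in the last coordinate give a finite chain of adjacent spheres joining them. Conversely, such a chain, extended constantly in both directions, is such a cube. The identity on representatives is therefore a natural bijection.

For $n\ge1$, take $f$, $g$, and $h=f\cdot g$ as in Section 1. Define a graph map $\eta\colon I_\infty^{n+1}\to G$ by

$$
\eta(y,s,t)=h\big(y,\ \max(s,\min(t,0))\big),\qquad y\in I_\infty^{n-1}.
$$

Choose an interval $J$ containing $0$ with $h=h\circ c_J^n$. Since $c_J$ fixes $0$ and commutes with $\max$ and $\min$, the map $\eta$ is stable. Its faces are as follows:

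- as $s\to-\infty$, we obtain $h(y,\min(t,0))=f(y,t)$;
- as $t\to+\infty$, we obtain $h(y,\max(s,0))=g(y,s)$;
- as $t\to-\infty$, we obtain $h(y,s)$;
- as $s\to+\infty$ or $y_j\to\pm\infty$, we obtain $v$.

Thus $\eta$ satisfies $(**)$, and $[f][g]=[f\cdot g]$ in $\pi_n(\mathrm NG,v)$. ∎

## 5. Consequences

The first isomorphism below is the conjecture of [BBdLL06], in the form proved in [CK24, Thm. 5.1]. The second describes the A-groups without reference to cubical sets.

**Corollary 5.1.** *For a pointed graph $(G,v)$, there are natural isomorphisms*

$$
A_n(G,v)\ \cong\ \pi_n(|\mathrm N_1G|,v)\ \cong\ \pi_n\big(B(\mathsf{Grid}/G),v\big),
$$

*where the last basepoint is the object $v\colon I_0\to G$.*

*Proof.* For a pointed Kan complex $(X,x)$, there is a natural isomorphism $\pi_n(X,x)\cong\pi_n(|X|,x)$ [CK23, Thm. 3.25]. Together with Theorem 4.1, this gives

$$
A_n(G,v)\cong\pi_n(\mathrm NG,v)\cong\pi_n(|\mathrm NG|,v)\cong\pi_n(|\mathrm N_1G|,v).
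$$

The second isomorphism follows from Propositions 2.3 and 4.3, whose maps are natural in $G$ and preserve the basepoints determined by $v$. ∎
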